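\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\pd}{\partial}
\newtheorem{lemma}{Lemma}
\newtheorem{kor}{Corollary}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Bilinear estimates for KP-type equations]{Bilinear estimates for linearised
KP-type equations on the three-dimensional torus and lattice points in thin annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35Q53, 11P21}

\begin{abstract}
Gr\"unrock's bilinear space-time estimate for linearised KP-type equations on $\T^3$
is given a short proof, provided each factor carries at least a quarter of an
$x$-derivative. The same argument yields his $L^4$-estimate and his estimate for the
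multiplier $M^{-\e}$ in full. In the remaining range the bilinear estimate is obtained
only with an additional loss of at most a third of a $y$-derivative. It is shown that
this loss can be removed if and only if an annulus of area $\pi$, radius $\rho$ and
arbitrary real centre always contains $O_\e(\rho^\e)$ lattice points. The original
proof of this lattice point bound has a gap, which is not closed here.
\end{abstract}

\maketitle

\section{Introduction and main results}

In \cite{G} Gr\"unrock studied space-time estimates for the linearised
Kadomtsev-Petviashvili (KP) type equation
\begin{equation}\label{KPlin}
\pd_t u-i\phi_0(D_x)u+\pd_x^{-1}\Delta_y u=0,\qquad (x,y,t)\in\T\times\T^2\times\R,
\end{equation}
with $\phi_0$ real and odd, continuing his work \cite{GPS} with Panthee and Silva on
cylinders. For each fixed $x$-frequency, \eqref{KPlin} is a Schr\"odinger equation on
$\T^2$ with rescaled time. The argument in \cite{G} treats the product of two such
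waves by counting lattice points in a thin annulus, whose centre depends on the
frequencies involved. We observe that in a large part of the parameter range it is
enough to multiply each wave by itself. Then only circles around the origin occur.
We also show that in the full range the annuli cannot be avoided.

We keep the notation of \cite{G}. The variables dual to $(x,y,t)$ are
$(k,\eta,\tau)\in\Z\times\Z^2\times\R$. In a product, the frequencies of the two factors
carry the indices $1$ and $2$ and add up to $(k,\eta,\tau)$. For functions with mean
zero in $x$ we put
$$\|u\|_{X_{s,\e,b}}:=\Big\||k|^s\lb\eta\rb^\e
\Big\lb\tau-\phi_0(k)+\frac{|\eta|^2}{k}\Big\rb^b\widehat u\Big\|_{L^2(k\ne0)},
\qquad X_{s,b}:=X_{s,0,b},$$
where $\lb z\rb=(1+|z|^2)^{1/2}$, and $D_y^\e$ has the symbol $\lb\eta\rb^\e$.
The main result of \cite{G}, Theorem 1 there, asserts the estimate
\begin{equation}\label{bil}
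\|D_y^{-\e_0}(uv)\|_{L^2_{xyt}}\ls\|u\|_{X_{s_1,\e_1,b}}\|v\|_{X_{s_2,\e_2,b}}
\end{equation}
together with its dual form
\begin{equation}\label{dual}
\|uv\|_{X_{-s_1,-\e_1,-b}}\ls\|D_y^{\e_0}u\|_{L^2_{xyt}}\|v\|_{X_{s_2,\e_2,b}}
\end{equation}
for all parameters in the range
\begin{equation}\label{range}
b>\tfrac12,\quad s_{1,2}\ge0,\quad s_1+s_2>1,\quad \e_{0,1,2}\ge0,\quad
E:=\e_0+\e_1+\e_2>0.
\end{equation}
\emph{We do not prove this assertion in all of \eqref{range}.} Our short argument
gives the following part of it.

\begin{theorem}\label{main}
If \eqref{range} holds and $s_{1,2}\ge\frac14$, then \eqref{bil} and \eqref{dual} are valid.
\end{theorem}

In particular $\|u\|_{L^4_{xyt}}\ls\|u\|_{X_{s,\e,b}}$ for $s,b>\frac12$ and $\e>0$,
which is the linear estimate of \cite{G}. Next, let $M^{-\e}$ be the bilinear Fourier
multiplier with symbol $\chi_{\{k\ne0\}}\lb k_1\eta_2-k_2\eta_1\rb^{-\e}$. With no
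further work we obtain an extension of \cite[Theorem 2]{G}, which is the case $s_1=s_2$.

\begin{theorem}\label{Meps}
For $b>\frac12$, $\e>0$ and $s_{1,2}\ge\frac14$ with $s_1+s_2>1$ we have
\begin{equation}\label{Mbil}
\|M^{-\e}(u,v)\|_{L^2_{xyt}}\ls\|u\|_{X_{s_1,b}}\|v\|_{X_{s_2,b}}.
\end{equation}
\end{theorem}

To describe the rest of \eqref{range}, we define for $\delta\in\R^2$ and integers $r\ge0$
$$\mathcal A(\delta,r):=\{\eta\in\Z^2: r\le|\eta-\delta|^2<r+1\}.$$
Let $N(R)$ be the maximum of $\#(\mathcal A(\delta,r)\cap Q)$ over all $\delta$, $r$
and all squares $Q$ of side $R$. (Squares are always parallel to the axes.) Put
$$\theta:=\limsup_{R\to\infty}\frac{\log N(R)}{\log R}.$$
A classical argument, recalled in Lemma \ref{jarnik}, gives $0\le\theta\le\frac23$.

\begin{theorem}\label{rest}
Assume \eqref{range} and $s:=\min(s_1,s_2)<\frac14$.
\begin{itemize}
\item[(a)] The estimates \eqref{bil} and \eqref{dual} hold if $E>\frac\theta2(1-4s)$,
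and hence if $E>\frac13(1-4s)$.
\item[(b)] If \eqref{bil} holds, then $\theta\le4s_1+2\e_2+10(\e_0+\e_1)$.
\end{itemize}
\end{theorem}

Thus for $s_1=\e_0=\e_1=0$ the estimate \eqref{bil} is true when $\e_2>\frac\theta2$
and false when $\e_2<\frac\theta2$. For the full range we get the following.

\begin{kor}\label{equiv}
The estimate \eqref{bil} holds throughout \eqref{range} if and only if $\theta=0$.
This is the case if and only if for every $\e>0$
\begin{equation}\label{annulus}
\#\mathcal A(\delta,r)\le c_\e r^\e\qquad\text{for all }\delta\in\R^2,\ r\ge1.
\end{equation}
\end{kor}

Section 2 contains the proof of Theorems \ref{main} and \ref{Meps}, and section 3 that
of Theorem \ref{rest} and Corollary \ref{equiv}. Before turning to them we comment on
the relation to earlier work.

\smallskip
1. The bound \eqref{annulus} is Lemma 1 of \cite{G}, but the proof given there is
incomplete. It starts from the correct observation that for $\delta\in\frac12\Z^2$ the
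set $\mathcal A(\delta,r)$ lies on a single circle around $\delta$. An iteration is then
said to give $\#\mathcal A(\delta,r)\le c_\e(6^mr)^\e$ for $\delta=2^{-m}a$, $a\in\Z^2$.
However, the identity
$$|\eta-\delta|^2=|\eta|^2-2^{1-m}a\cdot\eta+|\delta|^2$$
confines $|\eta-\delta|^2$ only to $|\delta|^2+2^{1-m}\Z$, which leaves $2^{m-1}$
circles. Already for $\delta=(\frac14,0)$ and $r=1$ the points $(0,1)$ and $(-1,0)$ give
the two values $\frac{17}{16}$ and $\frac{25}{16}$. So the argument produces an extra
factor $2^{m-1}$, and it is applied with $2^m\sim r^{1/2}$. By Corollary \ref{equiv},
any proof of \cite[Theorem 1]{G}, by whatever method, would also prove \eqref{annulus}.

\smallskip
2. We know neither a proof of \eqref{annulus} nor a counterexample. Lemma \ref{jarnik}
is the argument of Jarn\'ik \cite{J}; for its use with thin annuli see
\cite[Section 4]{FOSW} and \cite[Appendix A]{DH}. We have not tried to optimise the
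exponent $\frac23$. Note that even the error term $O(\rho^{1/2+\e})$ in the circle
problem for radius $\rho$, uniformly in the centre, would by subtraction give only
$r^{1/4+\e}$ in \eqref{annulus}.

\smallskip
3. The ingredients of section 2 are known. Applying H\"older's inequality to single
$x$-modes is the method used on $\T\times\R^2$ in \cite[proof of Theorem 2]{GPS}. There
all non-endpoint Strichartz pairs are available, and one reaches all $s_{1,2}>0$. We use
only the pair $(4,4)$, which explains the number $\frac14$. Lemma \ref{L4} is Bourgain's
$L^4$-estimate \cite{B} with rescaled time, \eqref{CS} is the Cauchy-Schwarz argument of
\cite{KPV}, and decompositions into squares appear in \cite{B} and \cite{G}. Compared
with \cite{G}, section 2 needs no shifted annuli, no lemma on short arcs, no reduction
to equal signs and no interpolation, and one lemma handles all weights in $\eta$.
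The computation leading to \eqref{count} in section 3 follows \cite{G}.

\smallskip
4. The well-posedness theorem for KP-II equations of high dispersion,
\cite[Theorem 4]{G}, is derived there from \eqref{Mbil} with $s_1=s_2$ and its dual. By
Theorem \ref{Meps} it no longer depends on \eqref{annulus}. The proof of
\cite[Theorem 3]{G}, on the original KP-II equation, uses \eqref{bil} with
$\min(s_1,s_2)=0$ and arbitrarily small $E$. That case is not covered by our results.

\section{Proof of Theorems \ref{main} and \ref{Meps}}

Below, $\kappa>0$ is arbitrarily small, and implicit constants depend only on the
exponents. The only fact we take from number theory is \cite[Theorem 338]{HW}:
\begin{equation}\label{squares}
\#\{\zeta\in\Z^2:|\zeta|^2=n\}\le c_\kappa\lb n\rb^\kappa\qquad(n=0,1,2,\dots).
\end{equation}
Fix $b>\frac12$. For a function $f$ of $(y,t)$ and an integer $k\ne0$ let
$$\|f\|_{(k)}:=\big\|\lb\tau+|\eta|^2/k\rb^b\widehat f\,\big\|_{L^2_{\eta\tau}}.$$
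We expand
\begin{equation}\label{modes}
u=\sum_{k\ne0}e^{i(kx+t\phi_0(k))}u_k(y,t),\qquad\text{so that}\qquad
\|u\|_{X_{s,b}}^2\simeq\sum_{k\ne0}|k|^{2s}\|u_k\|_{(k)}^2.
\end{equation}
By $P_A$ we denote the projection onto the frequencies $\eta\in A$. Since $2b>1$, we have
$\int\lb\tau-a\rb^{-2b}\lb\tau-a'\rb^{-2b}d\tau\ls\lb a-a'\rb^{-2b}$. Hence Plancherel's
theorem and the Cauchy-Schwarz inequality in $(\eta_1,\tau_1)$ give
\begin{equation}\label{CS}
\|(P_{Q_1}f)(P_{Q_2}g)\|_{L^2_{yt}}^2\ls S\,\|f\|_{(k_1)}^2\|g\|_{(k_2)}^2,
\end{equation}
where
$$S:=\sup_{\eta,\tau}\sum_{\substack{\eta_1+\eta_2=\eta\\ \eta_1\in Q_1,\ \eta_2\in Q_2}}
\Big\lb\tau+\frac{|\eta_1|^2}{k_1}+\frac{|\eta_2|^2}{k_2}\Big\rb^{-2b}.$$
Comparison with an integral shows that, uniformly in $a\in\R$,
\begin{equation}\label{sum}
\sum_{n\in\Z}\lb a+n/L\rb^{-2b}\ls|L|\qquad\text{for }|L|\ge\tfrac12.
\end{equation}

\begin{lemma}\label{L4}
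If $Q$ is a square of side $R\ge1$, then
$\|P_Qf\|_{L^4_{yt}}\ls R^\kappa|k|^{\frac14}\|f\|_{(k)}$.
\end{lemma}

\begin{proof}
Use \eqref{CS} with $g=f$, with both squares equal to $Q$, and with both $x$-frequencies
equal to $k$. For fixed $\eta$, the pair $(\eta_1,\eta_2)$ is determined by
$\zeta=\eta_1-\eta_2$. We have $|\zeta|^2\le2R^2$ and
$|\eta_1|^2+|\eta_2|^2=\frac12(|\eta|^2+|\zeta|^2)$. So by \eqref{squares} and \eqref{sum}
\[
S\ls R^{4\kappa}\sup_a\sum_{n\ge0}\Big\lb a+\frac n{2k}\Big\rb^{-2b}\ls R^{4\kappa}|k|.
\qedhere
\]
\end{proof}

By H\"older's inequality, any two squares $Q_1,Q_2$ of side $R\ge1$ therefore satisfy
\begin{equation}\label{H}
\|(P_{Q_1}f)(P_{Q_2}g)\|_{L^2_{yt}}\ls
R^\mu|k_1|^{a_1}|k_2|^{a_2}\|f\|_{(k_1)}\|g\|_{(k_2)}
\end{equation}
with $a_1=a_2=\frac14$ and any $\mu>0$. Theorems \ref{main} and \ref{Meps} now follow
from the next lemma.

\begin{lemma}\label{summation}
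Let $\mu\ge0$ and $a_1+a_2=\frac12$. Suppose that \eqref{H} holds for all $k_{1,2}\ne0$,
all $R\ge1$ and all squares $Q_{1,2}$ of side $R$. Let $s_j\ge a_j$, $s_1+s_2>1$ and
$\e_{0,1,2}\ge0$. Then \eqref{bil} and \eqref{dual} hold if $E>\mu$, and \eqref{Mbil}
holds if $\e>\mu$.
\end{lemma}

\begin{proof}
We first fix $k_1,k_2$ and write $C:=|k_1|^{a_1}|k_2|^{a_2}$. For
$(p,q)\in\Z^2\setminus\{0\}$ let $B$ be the bilinear multiplier with symbol
$\lb p\eta_1+q\eta_2\rb^{-E}$. We claim that, uniformly in $p$ and $q$,
\begin{equation}\label{B}
\|B(f,g)\|_{L^2_{yt}}\ls C\|f\|_{(k_1)}\|g\|_{(k_2)}.
\end{equation}
We may assume $\widehat f,\widehat g\ge0$, and are then free to enlarge the symbol. As
$$\lb z\rb^{-E}\ls\sum_{R=1,2,4,\dots}R^{-E}\chi_{\{|z|\le R\}}$$
and $E>\mu$, it suffices to prove \eqref{B} with $CR^\mu$ in place of $C$ for the
multiplier $B_R$ with symbol $\chi_{\{|p\eta_1+q\eta_2|\le R\}}$. For $\alpha\in\Z^2$ put
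$$Q:=[-R,R]^2,\qquad Q_\alpha:=R\alpha+[0,R)^2,\qquad\widetilde Q_\alpha:=Q_\alpha+Q.$$
The $Q_\alpha$ cover the plane once, and the $\widetilde Q_\alpha$ nine times.

If $q=0$, then $\eta_1\in Q$. The product $(P_Qf)(P_{Q_\alpha}g)$ has its
$\eta$-frequencies in $\widetilde Q_\alpha$, so by \eqref{H}
$$\|B_R(f,g)\|_{L^2}^2\ls\sum_\alpha\|(P_Qf)(P_{Q_\alpha}g)\|_{L^2}^2
\ls C^2R^{2\mu}\|f\|_{(k_1)}^2\|g\|_{(k_2)}^2.$$
The case $p=0$ is symmetric. If $pq\ne0$, the support of the symbol is covered by the
sets $A_\alpha\times A'_\alpha$, where $A_\alpha:=p^{-1}Q_\alpha$ and
$A'_\alpha:=-q^{-1}\widetilde Q_\alpha$ are squares of side at most $3R$. By \eqref{H}
and Cauchy-Schwarz,
$$\|B_R(f,g)\|_{L^2}\ls CR^\mu\sum_\alpha\|P_{A_\alpha}f\|_{(k_1)}\|P_{A'_\alpha}g\|_{(k_2)}
\ls CR^\mu\|f\|_{(k_1)}\|g\|_{(k_2)}.$$
This proves \eqref{B}.

Both \eqref{bil} and \eqref{Mbil} say that a certain bilinear multiplier $T$ maps
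$X_{s_1,b}\times X_{s_2,b}$ to $L^2$. For \eqref{bil} its symbol is
$$\lb\eta_1+\eta_2\rb^{-\e_0}\lb\eta_1\rb^{-\e_1}\lb\eta_2\rb^{-\e_2}
\le\lb\eta_1+\eta_2\rb^{-E}+\lb\eta_1\rb^{-E}+\lb\eta_2\rb^{-E},$$
and for \eqref{Mbil} we take $(p,q)=(-k_2,k_1)$ and $E=\e$. In either case \eqref{B}
applies to each pair of modes $u_{k_1},v_{k_2}$ from \eqref{modes}. Let
$U(k):=|k|^{s_1}\|u_k\|_{(k)}$ and $V(k):=|k|^{s_2}\|v_k\|_{(k)}$. Plancherel's theorem
in $x$ and the triangle inequality give
$$\|T(u,v)\|_{L^2_{xyt}}\ls\Big\|\sum_{\substack{k_1+k_2=k\\ k_1k_2\ne0}}
|k_1|^{a_1-s_1}|k_2|^{a_2-s_2}U(k_1)V(k_2)\Big\|_{\ell^2_k}.$$
Since $s_j\ge a_j$, the weight is at most $|k_1|^{-\gamma}+|k_2|^{-\gamma}$ with
$\gamma:=s_1+s_2-\frac12>\frac12$. By the inequalities of Young and Cauchy-Schwarz the
right hand side is at most
$$\big\||k|^{-\gamma}U\big\|_{\ell^1}\|V\|_{\ell^2}
+\|U\|_{\ell^2}\big\||k|^{-\gamma}V\big\|_{\ell^1}\ls\|U\|_{\ell^2}\|V\|_{\ell^2},$$
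as required. Finally, \eqref{dual} follows from \eqref{bil} and
$$\Big|\int uv\overline w\Big|\le\|D_y^{\e_0}u\|_{L^2}\|D_y^{-\e_0}(\overline wv)\|_{L^2},$$
because conjugation preserves the $X_{s_1,\e_1,b}$-norm when $\phi_0$ is odd.
\end{proof}

\section{Proof of Theorem \ref{rest}}

We begin with the upper bound for $\theta$.

\begin{lemma}\label{jarnik}
Let $r\ge1$, $\delta\in\R^2$, and let $Q$ be a square of side $R\ge1$. Then
$$\#(\mathcal A(\delta,r)\cap Q)\ls1+\min(R,r^{\frac12})\,r^{-\frac16}.$$
In particular $N(R)\ls R^{\frac23}$.
\end{lemma}

\begin{proof}
No three points of $\mathcal A(\delta,r)$ are collinear. Indeed, along a line
$|\cdot-\delta|^2$ is a monic quadratic polynomial $F$ in the arc length. If
$t_1<t_2<t_3$ correspond to lattice points, the linear interpolant of $F$ between $t_1$
and $t_3$ exceeds $F$ at $t_2$ by $(t_2-t_1)(t_3-t_2)\ge1$. So the three values $F(t_j)$
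cannot all lie in $[r,r+1)$.

Now let $\eta$, $\eta+h$, $\eta+h'$ be distinct points of $\mathcal A(\delta,r)$, and put
$w:=\eta-\delta$. From $|2w\cdot h+|h|^2|<1$ we get $|w\cdot h|\le|h|^2$, and likewise
for $h'$. Computing in an orthonormal basis containing $w/|w|$, we find
$$1\le|\det(h,h')|\le\frac{|w\cdot h||h'|+|w\cdot h'||h|}{|w|}
\le2r^{-\frac12}\max(|h|,|h'|)^3.$$
Hence a set of diameter at most $\ell:=\frac12r^{1/6}$ contains at most two points of
$\mathcal A(\delta,r)$. The annulus has width at most $\frac12\le\ell$, so its part in
$Q$ lies within distance $\ell$ of an arc of length $O(\min(R,r^{1/2}))$. It can thus be
covered by $O(1+\min(R,r^{1/2})/\ell)$ such sets. The last assertion follows, since
$\#\mathcal A(\delta,0)\le4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rest} (a)]
We show that for squares $Q_{1,2}$ of side $R\ge1$
\begin{equation}\label{count}
\|(P_{Q_1}f)(P_{Q_2}g)\|_{L^2_{yt}}\ls
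N(R)^{\frac12}|k_2|^{\frac12}\|f\|_{(k_1)}\|g\|_{(k_2)}.
\end{equation}
Conjugating a factor reflects its square and leaves the left hand side unchanged.
Moreover $\|\overline f\|_{(-k)}=\|f\|_{(k)}$. So we may assume $k_1,k_2>0$. Then
$L:=k_1k_2/(k_1+k_2)$ lies in $[\frac12,k_2]$, and
$$\frac{|\eta_1|^2}{k_1}+\frac{|\eta_2|^2}{k_2}
=\frac{|\eta|^2}{k_1+k_2}+\frac{|\eta_1-\delta|^2}{L},\qquad
\delta:=\frac{k_1\eta}{k_1+k_2}.$$
In the sum defining $S$ we replace $|\eta_1-\delta|^2$ by its integer part $r$. This
changes the argument of the bracket by at most $2$, and each $r$ occurs at most $N(R)$
times. So \eqref{sum} gives $S\ls N(R)k_2$, and \eqref{count} follows from \eqref{CS}.

By symmetry we may assume $s=s_1$. Take the geometric mean of \eqref{H} for
$a_1=a_2=\frac14$ and of \eqref{count}, with weights $4s$ and $1-4s$. This is \eqref{H}
with $a_1=s$, $a_2=\frac12-s$ and any $\mu>\frac\theta2(1-4s)$. As $s_2>1-s>a_2$,
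Lemma \ref{summation} applies.
\end{proof}

For the converse we pair a wave of $x$-frequency $1$, whose $y$-frequencies lie in an
annulus, with a wave of $x$-frequency $R^2$. The latter hardly disperses in unit time
if its $y$-frequencies stay in a square of side $O(R)$. By moving that square we can
match its velocity to any given centre $\delta$.

\begin{proof}[Proof of Theorem \ref{rest} (b)]
Since $N$ is monotone, it suffices to show
\begin{equation}\label{goal}
N(R)\ls R^{4s_1+2\e_2+10(\e_0+\e_1)}
\end{equation}
for integers $R\ge1$. Choose a set $A=\mathcal A(\delta,r)\cap Q$ with $\#A=N(R)$.
If $r>R^6$, then $N(R)\ls1$ by Lemma \ref{jarnik}. So let $r\le R^6$. After a translation
by a lattice vector we have $0\in A$, and therefore
$$A\subset[-R,R]^2,\qquad|\delta|\ls R^3,\qquad
\big||\zeta|^2-2\delta\cdot\zeta\big|<1\quad\text{for all }\zeta\in A.$$
Put $K:=R^2$ and $W_j:=\Z^2\cap(K\delta+[-jR,jR]^2)$ for $j=1,2$. Then $\#W_j\simeq R^2$,
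and $\lb\eta\rb\ls R^5$ on $W_2$. In the expansion \eqref{modes}, let $u$ have the single
mode $u_K=f$ and $v$ the single mode $v_1=g$, where
$$\widehat f(\eta,\tau):=\chi_{W_2}(\eta)\,\chi_{[-9,9]}(\tau+|\eta|^2/K),\qquad
\widehat g(\eta,\tau):=\chi_A(\eta)\,\chi_{[-1,1]}(\tau+|\eta|^2).$$
Then
\begin{equation}\label{norms}
\|u\|_{X_{s_1,\e_1,b}}\ls R^{1+2s_1+5\e_1},\qquad
\|v\|_{X_{s_2,\e_2,b}}\ls R^{\e_2}N(R)^{\frac12}.
\end{equation}
Let $\eta\in W_1$ and $|\tau+|\eta|^2/K|\le1$. For every $(\zeta,\tau_2)$ in the support
of $\widehat g$ we have $\eta-\zeta\in W_2$ and
\begin{multline*}
\tau-\tau_2+\frac{|\eta-\zeta|^2}{K}
=\Big(\tau+\frac{|\eta|^2}K\Big)-\big(\tau_2+|\zeta|^2\big)\\
+\big(|\zeta|^2-2\delta\cdot\zeta\big)
-\frac{2(\eta-K\delta)\cdot\zeta}{K}+\frac{|\zeta|^2}{K}.
\end{multline*}
The five terms on the right are bounded in modulus by $1$, $1$, $1$, $4$ and $2$. Thus
$\widehat f(\eta-\zeta,\tau-\tau_2)=1$, and so
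$\widehat f*\widehat g(\eta,\tau)=2N(R)$. These $(\eta,\tau)$ form a set of measure
$2\#W_1\simeq R^2$, whence
$$\|D_y^{-\e_0}(uv)\|_{L^2_{xyt}}\gs R^{1-5\e_0}N(R).$$
Inserting this and \eqref{norms} into \eqref{bil}, we obtain \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
If $\theta=0$, then Theorem \ref{main} and Theorem \ref{rest} (a) together cover
\eqref{range}. Conversely, if \eqref{bil} holds throughout \eqref{range}, we let $s_1$
and $E$ tend to zero in Theorem \ref{rest} (b) and find $\theta=0$.

The set $\mathcal A(\delta,r)$ lies in a square of side $2\sqrt{r+1}$, so $\theta=0$
implies \eqref{annulus}. On the other hand, \eqref{annulus} bounds
$\#(\mathcal A(\delta,r)\cap Q)$ by $O(R^{6\e})$ when $r\le R^6$, and Lemma \ref{jarnik}
bounds it by a constant when $r>R^6$. So \eqref{annulus} implies $\theta=0$.
\end{proof}

\end{document}
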